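\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GLPartition}{\textsc{GL-Partition}\xspace}
\newcommand{\vol}{\operatorname{vol}}

\title{Connected Partitions in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Gy\H{o}ri--Lov\'asz theorem, a $k$-connected graph can be split into $k$ connected parts of any prescribed sizes, each containing a prescribed vertex. Niklanovits, Simonov, Verma and Zeif computed such a partition in polynomial time from $k$ disjoint connected dominating sets. Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani recently achieved polynomial time from $k$-connectivity alone.

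We show that almost-linear time suffices, up to a polynomial factor in $k$. In a $k$-connected graph with $n$ vertices and $m$ edges, the partition can be computed
\begin{itemize}
\item in expected time $O(m)+k^{O(1)}n^{1+o(1)}$, which is almost linear whenever $k=n^{o(1)}$;
\item deterministically in time $O(m)+2^{O(k^2)}n^{1+o(1)}$;
\item deterministically in time $O(n+m)$, for every $k$, if $k$ disjoint connected dominating sets are given.
\end{itemize}
For the first bound we construct, in almost-linear time, vertex sparsifiers that preserve separators of size less than $c$, with polynomial instead of exponential overhead in $c$.
\end{abstract}

\section{Introduction}

When a network is divided among several agents or processors, one often wants each share to be connected, to have a given size, and to contain a given base vertex. These wishes can conflict: two parts cannot both reach through the same cut vertex. Gy\H{o}ri~\cite{Gyori} and Lov\'asz~\cite{Lovasz} proved that small separators are the only source of such conflicts. We study the time needed to find the partition.

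\begin{definition}
An instance of \GLPartition consists of a graph $G=(V,E)$, a set $T=\{t_1,\dots,t_k\}$ of $k$ vertices called \emph{terminals}, and positive integers $n_1,\dots,n_k$ with sum $|V|$. A solution, or \emph{GL-partition}, is a partition $V_1,\dots,V_k$ of $V$ in which each $V_i$ contains $t_i$, has $n_i$ vertices, and induces a connected subgraph.
\end{definition}

\begin{theorem*}[Gy\H{o}ri--Lov\'asz Theorem]
Every instance of \GLPartition on a $k$-connected graph has a solution.
\end{theorem*}

For a long time, efficient algorithms on general graphs were confined to small $k$. Linear time is known for $k=2$~\cite{STN} and $k=3$~\cite{Schmidt}, and polynomial time for $k=4$~\cite{Hoyer}. Niklanovits, Simonov, Verma and Zeif handled all $k$ under a stronger hypothesis. A \emph{CDS partition of size $k$} is a partition of the vertices into $k$ connected dominating sets.

\begin{theorem}[\cite{NSVZ}]\label{thm:nsvz}
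\GLPartition is solvable in polynomial time if a CDS partition of size $k$ is supplied with the input.
\end{theorem}

With the CDS partitions of Censor-Hillel et al.~\cite{CGGHK}, this covers $\Omega(k\log^2 n)$-connected graphs. Hajiaghayi, JafariRaviz, Kaviani and Mohammadkhani then removed the extra hypothesis.

\begin{theorem}[\cite{HJKM}]\label{thm:hjkm}
\GLPartition is solvable in polynomial time on $k$-connected graphs.
\end{theorem}

Their result extends to directed and to weighted graphs, and they obtain near-linear time on directed acyclic graphs. Their general algorithm changes the graph one edge at a time while preserving an invariant, and a single test of this invariant uses one maximum flow per vertex. We are not aware of a subquadratic algorithm on general $k$-connected graphs for any fixed $k\ge4$.

\paragraph*{Our contribution}
Our main result makes the dependence on the size of the graph almost linear, with connectivity exactly $k$ and no further hypothesis.

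\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that solves \GLPartition on $k$-connected graphs with $n$ vertices and $m$ edges in expected time $O(m)+k^{O(1)}n^{1+o(1)}$.
\end{theorem}

Here $k$ is part of the input, and the $o(1)$ term does not depend on $k$. For $k=n^{o(1)}$ the bound is optimal up to a factor $n^{o(1)}$. The exponent of $k$ is large, and we do not obtain almost-linear time when $k$ is polynomial in $n$.

The algorithm contracts vertices into terminals and preserves the invariant of~\cite{HJKM}. Three ingredients make it fast. First, the contractions can be grouped into $O(k^4\log n)$ phases, in each of which every terminal follows a list of vertices fixed in advance. Second, although the interleaving of these lists is decided online, it can be forecast well enough that each vertex needs attention only $(k\log n)^{O(1)}$ times per phase. Third, the remaining vertices can be compressed away.

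To state the third ingredient, let $\mu_H(A,A')$ be the least size of a vertex set that meets all $A$--$A'$ paths in a graph $H$. Such a \emph{separator} may intersect $A\cup A'$. Graphs $H$ and $H'$ containing a vertex set $B$ are \emph{$(B,c)$-equivalent} if $\min\{c,\mu_H(A,A')\}=\min\{c,\mu_{H'}(A,A')\}$ for all $A,A'\subseteq B$. We write $|H|=|V(H)|+|E(H)|$.

\begin{theorem}\label{thm:sparsifier}
Given a graph $H$, a set $B\subseteq V(H)$, an integer $c\ge2$ and $0<\delta<1/2$, a $(B,c)$-equivalent graph with $O(c^{10}|B|)$ vertices and $O(c^{11}|B|)$ edges can be computed with probability at least $1-\delta$ in time $(c\log(1/\delta))^{O(1)}|H|^{1+o(1)}$.
\end{theorem}

Saranurak and Yingchareonthawornchai~\cite[Theorem~1.2]{SY} compute a $(B,c)$-equivalent graph of size $2^{O(c^2)}|B|$ deterministically in time $2^{O(c^2)}|H|^{1+o(1)}$. Theorem~\ref{thm:sparsifier} is our only use of randomness, so substituting their construction gives the following.

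\begin{corollary}\label{cor:det}
\GLPartition is solvable deterministically in time $O(m)+2^{O(k^2)}n^{1+o(1)}$ on $k$-connected graphs.
\end{corollary}

In the setting of Theorem~\ref{thm:nsvz}, we remove the dependence on $k$ altogether.

\begin{theorem}\label{thm:cds}
\GLPartition is solvable deterministically in time $O(n+m)$ if a CDS partition of size $k$ is supplied with the input.
\end{theorem}

\paragraph*{Related work}
Weighted versions of the Gy\H{o}ri--Lov\'asz theorem appear in work on confluent flows~\cite{CKLRSV} and spanning tree congestion~\cite{CCI}. Casel et al.~\cite{Casel} gave an efficient construction on chordal graphs. Sparsifiers for small edge cuts were studied by Chalermsook et al.~\cite{CDKLLPSV}, and Liu~\cite{Liu} obtained size $c^{O(1)}|B|$ in polynomial time. For vertex cuts, Kratsch and Wahlstr\"om~\cite{KW} obtained $O(|B|^3)$ vertices in randomized polynomial time.

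We build on several known ideas. Essential terminals, valid assignments, and the use of a matching and of cyclic reassignments to preserve validity are due to~\cite{HJKM}. Lemmas~\ref{lem:basic} and~\ref{lem:order} adapt their argument to the contraction of a whole vertex. The rerouting in Lemma~\ref{lem:flow} uses the sawtooth cycles of~\cite{CKLRSV}, and the weight doubling around it is in the style of Clarkson~\cite{Clarkson}. Recursion over time with sparsifiers is standard when all updates are known in advance~\cite{PSS,CDKLLPSV}. The proof of Theorem~\ref{thm:sparsifier} draws on randomized contractions~\cite{CCHPP}, on flow-based trimming~\cite{SW}, and on the vertex closure of~\cite{KW,SY}. Theorem~\ref{thm:cds} streamlines the algorithm of~\cite{NSVZ}.

\subparagraph*{Paper organization.}
Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:phase} describes one phase, and Section~\ref{sec:main} assembles the phases into the algorithm. The data structure used in a phase is built in Section~\ref{sec:dynamic} from Theorem~\ref{thm:sparsifier}, which is proved in Section~\ref{sec:sparsifier}. Section~\ref{sec:conclusion} discusses what remains open. Theorem~\ref{thm:cds} is proved in Appendix~\ref{sec:cds}.

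\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and simple; loops and parallel edges created by a contraction are discarded. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$.

A \emph{separation} of $H$ is a pair $(L,R)$ with $L\cup R=V(H)$ and no edge between its \emph{strict sides} $L\setminus R$ and $R\setminus L$. Its \emph{order} is $|L\cap R|$. The $A$--$A'$ separators are exactly the sets $L\cap R$ for separations with $A\subseteq L$ and $A'\subseteq R$.

\begin{lemma}\label{lem:glue}
Let $F,F',D$ be graphs with $V(F)\cap V(D)=V(F')\cap V(D)=B$.
\begin{enumerate}
\item[(a)] Let $(L,R)$ be a separation of $F\cup D$, and let $(L',R')$ be a separation of $F'$ with $L\cap B\subseteq L'$ and $R\cap B\subseteq R'$. Then $\bigl(L'\cup(L\setminus V(F)),\,R'\cup(R\setminus V(F))\bigr)$ is a separation of $F'\cup D$. Its sides contain $L\cap V(D)$ and $R\cap V(D)$, respectively.
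\item[(b)] If $F$ and $F'$ are $(B,c)$-equivalent, then $F\cup D$ and $F'\cup D$ are $(V(D),c)$-equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the containments are immediate, so every edge of $D$, like every edge of $F'$, has both ends in one side. For (b), let $(L,R)$ have order less than $c$. By equivalence, we can choose $(L',R')$ as in (a) with order at most $|L\cap R\cap V(F)|$. The resulting separation has order at most $|L\cap R|$. The converse is symmetric.
\end{proof}

We use the following known results.
\begin{description}
\item[Sparse certificates~\cite{NI}.] Given $H$ and $c$, one can compute in linear time a spanning subgraph $H'$ that is a union of $c$ forests, such that the components of $H-Z$ and $H'-Z$ have the same vertex sets whenever $|Z|<c$.
\item[Flows~\cite{Flow,ST}.] In a network with $m$ arcs and polynomially bounded integer capacities, an integral maximum flow and a minimum cut can be computed deterministically in time $m^{1+o(1)}$. With dynamic trees, the flow can be made acyclic in time $O(m\log m)$.
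\item[Cut covering~\cite{KW}.] There is an integer constant $\gamma$ such that, given $F$ and $B\subseteq V(F)$, one can compute in randomized polynomial time a set of at most $\gamma|B|^3$ vertices containing a minimum $A$--$A'$ separator for all $A,A'\subseteq B$. The failure probability is $O(2^{-|V(F)|})$, and can be lowered by adding isolated vertices.
\item[Hypergraph Gomory--Hu trees~\cite{GH,Flow}.] For an unweighted hypergraph of total size $p$, one can compute in time $p^{1+o(1)}$, with probability at least $1/2$, a weighted tree on its nodes with the following properties. The weight of a tree edge is the number of hyperedges cut by the bipartition it induces. The least weight on the path between two nodes is the value of a minimum cut between them.
\end{description}

In Sections~\ref{sec:phase}--\ref{sec:dynamic}, $n$ and $k$ refer to the input, and $G$ has at most $n$ vertices, at most $kn$ edges, and $q\le k$ terminals $T=\{t_1,\dots,t_q\}$. We abbreviate $k^{O(1)}n^{o(1)}\cdot x$ to $\widehat O(x)$. \emph{With high probability} means with failure probability at most an arbitrarily chosen fixed power of $1/n$.

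\section{From Growth Sequences to Contractions}\label{sec:phase}

Each terminal $t_j$ has a \emph{demand} $d_j$, the number of vertices its part still lacks. Contracting a neighbour into $t_j$ adds it to that part and lowers $d_j$ by one. For a non-terminal $v$, let
\[
\kappa_G(v)=\min\{|N(X)| : v\in X\subseteq V(G)\setminus T\}=\mu_{G-v}(N(v),T).
\]
A set $X$ attaining the minimum is \emph{$v$-tight}. A terminal $t$ is \emph{essential} for $v$ if $t\in N(X)$ for some $v$-tight $X$, or equivalently if $\kappa_{G-t}(v)<\kappa_G(v)$. An assignment $\varphi\colon V(G)\setminus T\to T$ is \emph{valid} if $\varphi(v)$ is essential for $v$ for every $v$, and $|\varphi^{-1}(t_j)|=d_j$ for every $j$.

We have $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. So if $X$ and $Y$ are $v$-tight, counting shows that $X\cup Y$ and $X\cap Y$ are $v$-tight, and that
\begin{equation}\label{eq:uncross}
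N[X\cap Y]=N[X]\cap N[Y].
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\varphi$ be valid.
\begin{enumerate}
\item[(a)] It stays valid when a terminal of demand zero is deleted.
\item[(b)] If all demands are positive, then $G$ has a matching of $T$ into $V(G)\setminus T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $t$ be the deleted terminal, and let $X$ be the union of all $v$-tight sets. Then $N(X)$ contains exactly those terminals that are essential for $v$. Deleting $t$ thus lowers $|N(X)|$ and $\kappa(v)$ by the same amount, and $X$ still shows that $\varphi(v)$ is essential.

(b) Otherwise, by Hall's theorem, there is a minimal $S\subseteq T$ whose set $P$ of non-terminal neighbours has $|P|<|S|$. At least $|S|$ vertices are assigned to $S$, so one of them, $v$, is not in $P$. Take a $v$-tight $X$ for which $S'=S\cap N(X)$ is nonempty. Since $v\in X\setminus P$ and $N(X\setminus P)\subseteq(N(X)\setminus S')\cup(X\cap P)$, tightness gives $|X\cap P|\ge|S'|$. The non-terminal neighbours of $S\setminus S'$ lie in $P\setminus X$, so minimality gives $|P\setminus X|\ge|S\setminus S'|$. Hence $|P|\ge|S|$, a contradiction.
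\end{proof}

Let $p_1,\dots,p_q$ be distinct non-terminals with $p_j$ adjacent to $t_j$, and let $G/p_j$ arise by contracting $p_j$ into $t_j$. For $i\ne j$, write $i\to_v j$ if $t_i$ is essential for $v$ in $G$, and either $v=p_j$ or $t_i$ is not essential for $v$ in $G/p_j$.

\begin{lemma}\label{lem:order}
If $t_j$ is essential for $v\ne p_j$ in $G$, then it is essential for $v$ in $G/p_j$. If $i\to_v j$, then $t_j$ is essential for $v$ in $G$. The relation $\to_v$ is acyclic.
\end{lemma}
\begin{proof}
Let $\rho_i$ be the least size of a $v$-tight set $Y$ with $t_i\in N(Y)$, or $\infty$ if there is none. Suppose that $v\ne p_j$ and that $t_i$ is essential for $v$ in $G$ but not in $G/p_j$; we allow $i=j$. We claim that $\rho_j<\rho_i$.

Let $Y$ attain $\rho_i$, let $\kappa=\kappa_G(v)$, and write $N'$ for neighbourhoods in $G/p_j$. Note that $p_j\in Y$ implies $t_j\in N(Y)$. Hence $N'(Y\setminus\{p_j\})$ is contained in the image of $N(Y)$ under the contraction. This image contains $t_i$ and has at most $\kappa$ elements. If $\kappa_{G/p_j}(v)\ge\kappa$, the containment would be an equality and $t_i$ would remain essential. So $\kappa_{G/p_j}(v)<\kappa$.

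For a set $X$ of non-terminals of $G/p_j$, we have $|N'(X)|=|N(X)|-1$ if $p_j,t_j\in N(X)$, and $|N'(X)|=|N(X)|$ otherwise. Thus $\kappa_{G/p_j}(v)=\kappa-1$, and $G$ has a $v$-tight set $X$ with $p_j,t_j\in N(X)$. If $p_j\notin Y$, then $p_j,t_j,t_i\in N(X\cup Y)$. In that case $X\cup Y$ is $v$-tight in $G/p_j$, and $t_i$ again remains essential. So $p_j\in Y$ and $t_j\in N(Y)$. By~\eqref{eq:uncross}, $t_j\in N(X\cap Y)$. As $p_j\notin X$, we get $\rho_j\le|X\cap Y|<\rho_i$.

The claim rules out $i=j$, which is the first assertion. If $v=p_j$, then $t_j$ is a neighbour of every $v$-tight set, so $\rho_j\le\rho_i$ for all $i$. Therefore $i\to_v j$ always implies $\rho_j\le\rho_i<\infty$, and the first inequality is strict except for at most one value of $j$. This gives the other two assertions.
\end{proof}

\emph{Growth sequences} are pairwise disjoint nonempty sequences $U_1,\dots,U_q$ of distinct non-terminals, such that every vertex of $U_j$ is adjacent to $t_j$ or to an earlier vertex of $U_j$. A \emph{point} is an integer vector $a$ with $0\le a_j\le|U_j|$. The graph $G_a$ arises by contracting the first $a_j$ vertices of $U_j$ into $t_j$, for every $j$. A \emph{walk} is a sequence of points, each obtained from the previous one by adding a unit vector $e_j$. For $0\le i\le q$ and a non-terminal $v$ of $G$, put
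\[
f^i_a(v)=\begin{cases}\kappa_{G_a-t_i}(v)&\text{if $v$ is not contracted at $a$,}\\-1&\text{otherwise,}\end{cases}
\]
where $G_a-t_0$ means $G_a$. These values are non-increasing in $a$. Indeed, if $p$ is deleted or is contracted into an adjacent terminal, then $X\setminus\{p\}$ has no more neighbours than $X$ had before. The next lemma is proved in Section~\ref{sec:dynamic}.

\begin{lemma}\label{lem:dynamic}
Fix growth sequences and an index $i$. Along a walk that is revealed one point at a time, all values $f^i_a(v)$ can be maintained, and their changes listed after each step, in total time $\widehat O(n)$ with high probability.
\end{lemma}

\noindent\textbf{Description of a phase.}
We are given positive demands, a valid assignment $\varphi$, and growth sequences. We start at $a=0$. The current graph is $G_a$, and $p_j$ is vertex number $a_j+1$ of $U_j$. A vertex $v$ \emph{objects to $j$} if $\varphi(v)=t_i$ and $i\to_v j$.
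\begin{description}
\item[Step 1.] While every $j$ has an objector $v_j$, find a cycle of the map $t_j\mapsto\varphi(v_j)$, and reassign $v_j$ to $t_j$ for every $t_j$ on this cycle.
\item[Step 2.] Choose $j$ without an objector. Contract $p_j$ into $t_j$, increase $a_j$ and decrease $d_j$.
\item[Step 3.] Stop if $d_j=0$ or $a_j=|U_j|$. Otherwise return to Step~1.
\end{description}

\begin{lemma}\label{lem:phase}
A phase keeps $\varphi$ valid, and can be executed in time $\widehat O(n)$ with high probability.
\end{lemma}
\begin{proof}
The vertices moved along a cycle come from distinct terminals, and each terminal on the cycle gains one vertex and loses one. By Lemma~\ref{lem:order}, their new terminals are essential. In Step~2, the absence of objectors means that $\varphi(p_j)=t_j$, and that the terminal of every vertex not assigned to $t_j$ stays essential. Lemma~\ref{lem:order} covers the vertices assigned to $t_j$. So $\varphi$ stays valid.

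Apply Lemma~\ref{lem:dynamic} for every $0\le i\le q$ to each of the walks $a,a+e_1,\dots,a+e_q$. The $(q+1)^2$ values maintained for $v$ determine $\to_v$. They are non-increasing and lie in $\{-1,\dots,k\}$, so they change $O(k^3)$ times. Between two changes, $v$ moves along a fixed acyclic relation, and is reassigned fewer than $k$ times. Hence there are $O(k^4n)$ reassignments. We keep a list of the objectors to each $j$, at a cost of $k^{O(1)}$ per change, reassignment or contraction.
\end{proof}

\section{From Phases to GL-partition}\label{sec:main}

A phase may stop as soon as one sequence is used up, so we want every sequence to represent substantial progress. Length is not a suitable measure, since a terminal may be confined to a small region. We therefore give the non-terminals weights, and raise the weights in such regions.

\begin{lemma}\label{lem:flow}
Given polynomially bounded positive integer weights $y$ on $V(G)\setminus T$, one can find in time $\widehat O(n)$ either
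\begin{enumerate}
\item[(a)] growth sequences with $y(U_j)\ge n/k$ for every $j$, or
\item[(b)] a set $P$ of non-terminals with $y(P)<kn$ and a set $Z$ of fewer than $q$ vertices, such that $P$ contains every non-terminal that has a path to $T$ avoiding $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let each non-terminal $v$ supply up to $y(v)$ units of flow, to be sent to the terminals. Every vertex, terminals included, has capacity $n$. Edges are uncapacitated, and no flow leaves a terminal along an edge. If the maximum flow is less than $qn$, then a minimum cut consists of a vertex set $Z$ and the supplies of a set $P$, with $n|Z|+y(P)<qn$. This is outcome~(b).

Otherwise, take an acyclic flow in which every terminal receives $n$ units, and let $g(v)\le y(v)$ be the supply used at $v$. We keep only arcs with positive flow, and merge parallel arcs. Starting with empty sequences, we contract vertices in this network. Call $t_j$ \emph{active} while $g(U_j)<n/k$. We maintain two invariants:
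\begin{itemize}
\item the outflow of each remaining non-terminal $v$ equals its inflow plus $g(v)$, and is at most $n$;
\item each active terminal $t_j$ has inflow at least $n-g(U_j)$.
\end{itemize}
Any $r\ge1$ active terminals receive more than $rn-rn/k\ge(r-1)n$ units, so they have at least $r$ in-neighbours. By Hall's theorem, we can choose distinct in-neighbours $p_j$ for the active terminals $t_j$.

If some $p_j$ has no outgoing arc other than $p_jt_j$, append it to $U_j$ and contract it into $t_j$. The inflow of $t_j$ falls by $g(p_j)$, so the invariants hold.

Otherwise, let every vertex with positive outflow select an outgoing arc, with $p_j$ selecting one different from $p_jt_j$. The selected arcs form a forest directed towards $T$. Let $Q_j$ be the path from $p_j$ in this forest, and let $t_{\pi(j)}$ be its end. If some $t_{\pi(j)}$ is inactive, put $J=\{j\}$. If not, let $J$ be a cycle of $\pi$. The paths $Q_j$ with $j\in J$ have distinct ends and are therefore disjoint. Let $\varepsilon$ be the least flow on their arcs. For each $j\in J$, subtract $\varepsilon$ along $Q_j$ and add $\varepsilon$ on $p_jt_j$. Flow is conserved, no outflow grows, and no active terminal loses inflow. At least one arc disappears and none is created.

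After $O(kn)$ iterations no terminal is active, which is outcome~(a). To find the matching, it suffices to inspect $k$ in-neighbours of each active terminal, or all of them if there are fewer. We store the selected arcs in dynamic trees~\cite{ST}, and change a selection only at a vertex $p_j$ or when the selected arc disappears or is redirected. An iteration then costs $k^{O(1)}\log n$, plus $O(k+\log n)$ per arc that disappears or is redirected. Each arc is redirected at most once.
\end{proof}

\noindent\textbf{Description of the algorithm.}
\begin{description}
\item[Step 1.] Replace $G$ by a sparse certificate with $c=k$. Put $d_j=n_j-1$, and choose any assignment $\varphi$ with $|\varphi^{-1}(t_j)|=d_j$ for all $j$.
\item[Step 2.] For every terminal of demand zero, output the part contracted into it and delete the terminal. Stop if no terminal remains. Otherwise start a new \emph{epoch} by setting all weights to~$1$.
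\item[Step 3.] Apply Lemma~\ref{lem:flow}. In outcome~(b), double the weights in $P$. In outcome~(a), run a phase and replace $G$ by the contracted graph.
\item[Step 4.] Go to Step~2 if some demand is zero, and to Step~3 otherwise.
\end{description}

\begin{lemma}\label{lem:epoch}
The assignment is valid throughout. An epoch has $O(k\log n)$ doublings and $O(k^3\log n)$ phases.
\end{lemma}
\begin{proof}
After Step~1, every nonempty $X\subseteq V\setminus T$ has $|N(X)|\ge k$, since otherwise $N(X)$ would separate $X$ from a terminal. So $V\setminus T$ is $v$-tight for every $v$, and its neighbourhood is $T$. Thus $\varphi$ is valid. It stays valid by Lemmas~\ref{lem:basic}(a) and~\ref{lem:phase}.

Consider the moment of the $D$-th doubling of an epoch. By Lemma~\ref{lem:basic}(b), $T$ is matched to a set $M$ of $q$ non-terminals. Undoing contractions, we see that $M$ is joined to $T$ by $q$ disjoint paths in every earlier graph of the epoch. At each of the $D$ doublings, one of these paths avoided $Z$, so some vertex of $M$ had its weight doubled. A weight is doubled only while it is less than $kn$. Hence $D\le k\lceil\log_2(kn)\rceil$.

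The weight created during the epoch is therefore at most $n+Dkn=O(k^2n\log n)$. Every phase but the last contracts an entire sequence, and so removes weight at least $n/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $k$ epochs, and all weights stay below $2kn$. By Lemmas~\ref{lem:phase}, \ref{lem:flow} and~\ref{lem:epoch}, with high probability the algorithm finishes within time $\widehat O(n)$ after Step~1. The part of $t_j$ is formed by contracting $n_j-1$ neighbours one after another. So the parts are connected and disjoint, and have the prescribed sizes. We check the output in time $O(kn)$, and restart from the sparse certificate if the check fails or the time bound is exceeded.
\end{proof}

\section{From Sparsifiers to Terminal Connectivities}\label{sec:dynamic}

This section proves Lemma~\ref{lem:dynamic}. We write $f_a=f^i_a$, and let $T'$ be the set of terminals of $G-t_i$. Put $\vol(X)=\sum_{v\in X}(1+\deg_G(v))$. For points $u\le w$, the \emph{box} $[u,w]$ is the set of points between them. A vertex $v$ is \emph{unstable} in the box if $f_u(v)\ne f_w(v)$. By monotonicity, all other vertices have a constant value on the box. Note that every vertex contracted at $w$ but not at $u$ is unstable.

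\medskip\noindent\textbf{Intuition.}
We surround the current point by nested boxes, and keep for each box a graph whose size is governed by its unstable vertices. A box extends in direction $j$ at most as far as the walk has recently moved in that direction. As a result, a vertex cannot be unstable for long unless its value actually drops.

\medskip
Let $X$ be a set of non-terminals of $G_u$ that includes all those contracted at $w$. A \emph{model} for $[u,w]$ and $X$ is a graph $H$ containing $T'\cup X$ with two properties. First, $\deg_H(v)\le\deg_G(v)$ for $v\in X$. Second, for $a\in[u,w]$, form $H_a$ by identifying the vertices in positions $u_j+1,\dots,a_j$ of $U_j$ with $t_j$, or by deleting them if $j=i$. Then $\kappa_{H_a}(v)=f_a(v)$ for every surviving $v\in X$, with $T'$ as the terminal set.

\begin{lemma}\label{lem:model}
Given a model $H$ for $[u,w]$ and $X$, each of the following can be computed in time $\widehat O(|H|+\vol(X)+1)$ with high probability:
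\begin{enumerate}
\item[(a)] a model of size $k^{O(1)}(\vol(X')+1)$ for a box $[u',w']\subseteq[u,w]$ and a set $X'\subseteq X$ of non-terminals of $G_{u'}$ that includes all those contracted at $w'$;
\item[(b)] all values $f_a(v)$ with $v\in X$, for one point $a\in[u,w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In $H_{u'}$, let $B=T'\cup N(X')$ and $F=H_{u'}-X'$. Replace $F$ by a $(B,k+1)$-equivalent graph from Theorem~\ref{thm:sparsifier}, and keep all edges at $X'$. The size and degree bounds follow.

Let $a\in[u',w']$, and let $v\in X'$ survive at $a$. Then $H_a-v=F\cup D$, where the vertices of $D$ are $B$ and the other survivors of $X'$, and the edges of $D$ come from the edges at $X'$. The value $\kappa_{H_a}(v)=\mu_{F\cup D}(N_{H_a}(v),T')$ is at most $k$, and both arguments lie in $V(D)$. By Lemma~\ref{lem:glue}(b), the replacement preserves it.

(b) Split the survivors of $X$ into two halves, apply (a) to each half with the box $[a,a]$, and recurse. For a single vertex, compute one maximum flow. There are $O(\log n)$ levels of recursion, and the new models on each level have total size $k^{O(1)}\vol(X)$.
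\end{proof}

\noindent\textbf{Description of the data structure.}
Let $x_j(a)$ be the sum of the degrees in $G$ of the first $a_j$ vertices of $U_j$, and let $x(a)=\sum_jx_j(a)$. Each $x_j$ is strictly increasing in $a_j$. Choose $\Lambda=O(\log n)$ such that $x(a)<2^\Lambda$ for all $a$. For $0\le\ell\le\Lambda$, an \emph{$\ell$-period} is a maximal stretch of the walk on which $\lfloor x(a)/2^{\Lambda-\ell}\rfloor$ is constant. There is one $0$-period, each $\ell$-period with $\ell<\Lambda$ splits into at most two $(\ell+1)$-periods, and $\Lambda$-periods are single points.

Let $a$ be the current point and $a^\circ$ the first point of its $\ell$-period. Let $\Delta_j$ be $x_j(a)-x_j(a^\circ)$ rounded up to a power of two, with zero rounded to zero. The \emph{forecast} $h^\ell$ is the largest point satisfying $x_j(h^\ell)\le x_j(a^\circ)+\Delta_j$ for all $j$. Thus $a\le h^\ell$ and
\begin{equation}\label{eq:forecast}
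x_j(h^\ell)\le2x_j(a)-x_j(a^\circ).
\end{equation}
The forecast changes at most $k(\Lambda+1)$ times within an $\ell$-period.

Each level $\ell$ holds a \emph{snapshot}, which consists of a box, its set $X$ of unstable vertices, and a model for them. An extra level $-1$ permanently holds the box of all points, the set of all non-terminals, and the model $G-t_i$. We replace the snapshot of level $\ell$ whenever a new period begins or the forecast changes on one of the levels $0,\dots,\ell$. Replacements are made in increasing order of level.

The new box is $[a,w]$, where $w$ is the coordinatewise minimum of $h^0,\dots,h^\ell$. It lies inside the box of its \emph{parent}, the current snapshot of level $\ell-1$. So its unstable vertices belong to the parent's set. We find them by applying Lemma~\ref{lem:model}(b) to the parent at $a$ and at $w$, and then obtain the model from Lemma~\ref{lem:model}(a).

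\begin{lemma}\label{lem:unstable}
For each vertex $v$ and level $\ell\ge0$, at most $k(k+1)\Lambda$ of the $\ell$-periods contain a snapshot of level $\ell$ in which $v$ is unstable.
\end{lemma}
\begin{proof}
Fix $r\in\{0,\dots,k\}$, and consider such a snapshot with box $[a,w]$ and $f_a(v)=r$. Let $z$ be the last point of the entire walk with $f_z(v)=r$. Then $a\le z$. Since $f_w(v)<r$, monotonicity shows that $w_j>z_j$ for some $j$. By~\eqref{eq:forecast}, $x_j(z)<2x_j(a)-x_j(a^\circ)$, that is,
\[
0\le x_j(z)-x_j(a)<\tfrac12\bigl(x_j(z)-x_j(a^\circ)\bigr).
\]
So the distance to $z$ in coordinate $j$, an integer less than $2^\Lambda$, is positive at the start of this period and more than halves during it. For fixed $r$ and $j$, this happens in at most $\Lambda$ periods.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dynamic}]
Every step replaces the snapshot of level $\Lambda$. Let $\ell$ be the least level replaced. The box of level $\ell-1$ contains both the previous and the current point, so its set includes every vertex whose value changed. We evaluate $f_a$ on this set, and can therefore list the changes.

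A snapshot is the parent of $O(k\Lambda)$ others. If its set is $X$, each of these costs $\widehat O(\vol(X)+1)$ by Lemma~\ref{lem:model}. An $\ell$-period contains $O(k\Lambda^2)$ snapshots of level $\ell$, and there are $O(n\Lambda)$ periods overall. By Lemma~\ref{lem:unstable}, the sum of $\vol(X)+1$ over all snapshots is $(k\Lambda)^{O(1)}n$. This gives the time bound. Each call to Theorem~\ref{thm:sparsifier} uses fresh randomness and inverse-polynomial $\delta$. Hence a union bound applies even if the walk depends on earlier answers.
\end{proof}

The size of a model in Lemma~\ref{lem:model}(a) does not depend on the size of the model it was built from. So the overhead of the sparsifier does not accumulate over the levels, and using the sparsifier of~\cite{SY} proves Corollary~\ref{cor:det}.

\section{Sparsifiers for Small Vertex Separators}\label{sec:sparsifier}

This section proves Theorem~\ref{thm:sparsifier}. We may assume $b=|B|\ge1$. We repeatedly eliminate a $c^{-O(1)}$ fraction of the vertices by the following operation.

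\begin{lemma}\label{lem:close}
Let $C\subseteq V(H)\setminus B$. Suppose that for all $A,A'\subseteq B$ with $\mu_H(A,A')<c$, some minimum $A$--$A'$ separator avoids $C$. Then a $(B,c)$-equivalent graph on $V(H)\setminus C$ can be computed in time $O(c|H|)$.
\end{lemma}
\begin{proof}
For every component $Q$ of $H[C]$, choose $\min\{c,|N(Q)|\}$ vertices of $N(Q)$ and join each of them to all other vertices of $N(Q)$. Then delete $C$, and call the result $H'$. If $Z$ avoids $C$ and $|Z|<c$, then each set $N(Q)\setminus Z$ lies within one component of $H'-Z$. So two vertices outside $C\cup Z$ are connected in $H'-Z$ if and only if they are connected in $H-Z$. The lemma follows.
\end{proof}

\noindent\textbf{Intuition.}
We cut $H$ along small separators into pieces that no small separator divides into two heavy sides. The total boundary grows by only $O(c)$ per piece. If there are few pieces, then most vertices can be eliminated by pushing separators towards the boundaries. If there are many, then most pieces have a boundary of size $O(c)$, and cut covering shrinks them.

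\medskip
At the start of each iteration, replace $H$ by a sparse certificate, and delete the isolated vertices outside $B$. Let $\nu=|V(H)|$, and put
\[
s=2c\bigl(\gamma(6c)^3+6c\bigr)=\Theta(c^4),\qquad K=2sc.
\]
We group the vertices of degree less than $s$ as follows. Grow a connected set of ungrouped such vertices, one vertex at a time. If its degree sum reaches $s$, stop and call it a \emph{cluster}. If it cannot be extended before that, call it a \emph{remnant}. Repeat until all vertices of degree less than $s$ are grouped. This takes linear time. A cluster has degree sum in $[s,2s)$, a remnant has fewer than $s$ vertices, and no edge joins two remnants.

We partition $E(H)$ into \emph{pieces}, viewed as graphs without isolated vertices. The \emph{boundary} $\partial F$ of a piece $F$ consists of its vertices that are in $B$ or have an edge outside $F$. An \emph{object of $F$} is either a single vertex with degree at least $s$ in $F$, or a cluster all of whose incident edges lie in $F$. The objects of $F$ are disjoint and connected, and each is incident with at least $s/2$ edges of $F$. When a piece is split, every object of a new piece was an object of the old one.

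\begin{lemma}\label{lem:split}
For $0<\eta<1/2$, with probability at least $1-\eta$ and in time $c^{O(1)}\nu^{1+o(1)}\log(1/\eta)$, one can partition $E(H)$ into some number $r$ of pieces such that
\begin{enumerate}
\item[(i)] $\sum_F|\partial F|\le b+2cr$;
\item[(ii)] if $r\ge2$, then every piece has at least $s/2$ edges;
\item[(iii)] no separation of $H$ of order less than $c$ has two objects of the same piece inside opposite strict sides.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a single piece, and perform $O(c^2\log(\nu/\eta))$ rounds. In a round, treat every current piece $F$ as follows.

Sample each object of $F$ independently with probability $1/c$. If none is sampled, keep $F$. Otherwise, form the finest partition of $E(F)$ into classes in which the edges incident with any one sampled object share a class. Mark the classes of the sampled objects. Build a hypergraph whose nodes are the classes, together with a private node for each vertex $v$ of $F$ outside the sampled objects. Each such $v$ gives a hyperedge, consisting of its private node and the classes of the edges at $v$. The total size is $O(|F|)$.

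Compute a Gomory--Hu tree and delete its edges of weight less than $c$. While some component has no marked node, restore a deleted edge leaving that component. This never unites two components that both have marked nodes. The classes in each final component form a new piece. Every new piece has a marked class, which gives~(ii).

Suppose that a vertex lies in $j\ge2$ of the new pieces. Then its hyperedge is cut by at least $j-1\ge j/2$ of the tree edges that remain deleted. Each of these edges cuts fewer than $c$ hyperedges. So the sum of the boundary sizes grows by at most $2c$ per additional piece. We check this inequality and keep $F$ if it fails, which can happen only if the tree was incorrect. This gives~(i).

For (iii), fix an edge $e$ and two sets $O,O'$, each a cluster or a single vertex. Suppose that a separation $(L,R)$ of $H$ of order less than $c$ has $O\subseteq L\setminus R$ and $O'\subseteq R\setminus L$, and fix one such separation. Consider a round in which both are objects of the piece $F$ containing $e$. At most $c-1$ objects of $F$ meet $L\cap R$. With probability at least $\frac12c^{-2}(1-1/c)^{c-1}\ge1/(6c^2)$, none of these is sampled, both $O$ and $O'$ are sampled, and the tree is correct.

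In that event, every sampled object lies inside one strict side. So the edges of $F$ with an end in $L\setminus R$ form a union of classes. Together with the private nodes of vertices in $L\setminus R$, they define a cut between the classes of $O$ and $O'$ that cuts only hyperedges of vertices in $L\cap R$. These two classes therefore go to different pieces, and no piece descending from $F$ has both objects. A union bound over the $O(\nu^4)$ triples $(e,O,O')$ proves~(iii).
\end{proof}

Fix such a partition. Call $C_F\subseteq V(F)\setminus\partial F$ \emph{avoidable} if for every separation $(L,R)$ of $H$ of order less than $c$, the piece $F$ has a separation $(L',R')$ with
\[
L\cap\partial F\subseteq L',\quad R\cap\partial F\subseteq R',\quad |L'\cap R'|\le|L\cap R\cap V(F)|,\quad L'\cap R'\cap C_F=\emptyset.
\]
If we choose one avoidable set in each piece, then their union satisfies the hypothesis of Lemma~\ref{lem:close}. Indeed, start from a minimum separator, and apply Lemma~\ref{lem:glue}(a) with $F'=F$ to the pieces one after another. Treating $F$ does not increase the order. It changes the separator only inside $V(F)$, which is disjoint from the avoidable sets of the other pieces.

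\begin{lemma}\label{lem:trim}
For each piece $F$, one minimum cut computation on a network of size $O(|F|)$ yields an avoidable set $C_F$ with $|V(F)\setminus C_F|\le6s^2c\,|\partial F|$.
\end{lemma}
\begin{proof}
Put $\omega(v)=\deg_F(v)$ if $v$ lies in an object of $F$, and $\omega(v)=0$ otherwise. Among the pairs of disjoint sets $P,S\subseteq V(F)$ with $\partial F\subseteq P\cup S$ and $N_F(P)\subseteq S$, find one minimizing $\omega(P)+K|S|$. This is a minimum cut problem: the source feeds $\partial F$, vertices have capacity $K$, and flow that has passed through $v$ may use an arc of capacity $\omega(v)$ to the sink. Remove from $P$ the vertices that cannot be reached from $\partial F\setminus S$ in $F-S$; the pair stays optimal. Put $C_F=V(F)\setminus(P\cup S)$.

\emph{Avoidability.} Take a separation of $H$ of order less than $c$, and let $(L,R)$ be its restriction to $V(F)$. By Lemma~\ref{lem:split}(iii) and symmetry, we may assume that $X=L\setminus R$ contains no object of $F$. Then every vertex of positive weight in $X$ belongs to a cluster that meets $L\cap R$. Hence $\omega(X)<2sc=K$. Define
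\[
L'=L\cap(P\cup S),\qquad R'=V(F)\setminus(X\cap P),\qquad S^+=(L\cup P\cup S)\setminus(X\cup P).
\]
Since $N_F[X\cap P]\subseteq L'$, the pair $(L',R')$ is a separation of $F$. It satisfies $L\cap\partial F\subseteq L'$ and $R\subseteq R'$, and $L'$ avoids $C_F$. The pair $(X\cup P,S^+)$ is feasible for the minimization, so $K|S|\le\omega(X)+K|S^+|$, and therefore $|S|\le|S^+|$. Inclusion--exclusion gives
\[
|L'\cap R'|+|S^+|=|L|+|P\cup S|-|X|-|P|=|L\cap R|+|S|.
\]
Thus $|L'\cap R'|\le|L\cap R|$.

\emph{Size.} Let $\beta=|\partial F|$. Comparison with the pair $(\emptyset,\partial F)$ gives $|S|\le\beta$ and $\omega(P)\le K\beta$. A vertex of $F$ that lies in neither a remnant nor an object of $F$ is of one of two kinds. It may have degree at least $s$ in $H$ but less than $s$ in $F$; then it is in $\partial F$. Or it lies in a cluster with incident edges both inside and outside $F$; being connected, this cluster meets $\partial F$. So the degrees in $F$ of these vertices sum to at most $2s\beta$. It follows that the vertices of $P$ outside the remnants have degree sum at most $D=(K+2s)\beta$ in $F$, and that there are at most $D$ of them.

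Every vertex of $P$ is reachable from $\partial F$ inside $F[P]$, and no edge joins two remnants. So a remnant that meets $P$ either meets $\partial F$, or is adjacent in $F$ to a vertex of $P$ outside the remnants. There are at most $\beta+D$ such remnants. Altogether $|P\cup S|\le(s+1)(\beta+D)\le6s^2c\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsifier}]
If $\nu<48s^2c^2b$, we stop. The graph then has $O(c^{10}b)$ vertices and, being a union of $c$ forests, $O(c^{11}b)$ edges. Otherwise we apply Lemmas~\ref{lem:split} and~\ref{lem:trim}.

If $r\le\nu/(48s^2c^2)$, then at most $b+6s^2c(b+2cr)\le\nu/2$ vertices lie outside the sets $C_F$.

If $r>\nu/(48s^2c^2)$, then $r>b\ge1$, and the boundary sizes sum to at most $3cr$. So at least $r/2$ pieces have $|\partial F|\le6c$. We find a nonempty avoidable set in each of them. If $C_F$ is empty, then $|V(F)|\le36s^2c^2$ by Lemma~\ref{lem:trim}. In this case apply cut covering to $F$ and $\partial F$, obtaining a set $Z_F$ of at most $\gamma(6c)^3$ vertices. By the defining property of $Z_F$, the set $V(F)\setminus(Z_F\cup\partial F)$ is avoidable. It is nonempty: $F$ is a union of $c$ forests with at least $s/2$ edges, so it has more than $s/(2c)=\gamma(6c)^3+6c$ vertices.

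In both cases, Lemma~\ref{lem:close} eliminates at least $\nu/(96s^2c^2)$ vertices. So there are $O(c^{10}\log|H|)$ iterations. We give each call to Lemma~\ref{lem:split} and to cut covering failure probability $\delta/(c|H|)^{O(1)}$. Cut covering is applied only to pieces with $c^{O(1)}$ vertices, so the time bound follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $k=n^{o(1)}$, Theorem~\ref{thm:main} determines the randomized complexity of finding a Gy\H{o}ri--Lov\'asz partition up to a subpolynomial factor. The natural remaining goal is time $m^{1+o(1)}$ for every $k$. We reach it only when a CDS partition is given. Our general algorithm maintains terminal connectivities of all vertices, and removing the factor $k^{O(1)}$ seems to call for an invariant that is cheaper to evaluate.

Unlike~\cite{HJKM}, we treat neither vertex weights nor directed graphs. For directed graphs, the obstacle is the sparsifier, whose construction relies on undirected separations. Finally, a deterministic version of Theorem~\ref{thm:sparsifier} would make Theorem~\ref{thm:main} deterministic.

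\appendix
\section{Linear Time from a CDS Partition}\label{sec:cds}

We follow the plan of~\cite{NSVZ}: first handle terminals that share one dominating set, and let a part that is too small grow inside a dominating set of its own. To obtain linear time, we avoid all restarts.

\begin{lemma}\label{lem:group}
Let $W\subseteq V(G)$ contain $l$ disjoint connected dominating sets of $G$, one of which, $D$, contains $t_1,\dots,t_l$. Suppose that $|W|\ge n_1+\dots+n_l$. Then disjoint connected sets $V_i\subseteq W$ with $t_i\in V_i$ and $|V_i|=n_i$, for $i\le l$, can be found in time $O(\vol(W))$.
\end{lemma}
\begin{proof}
Call the other $l-1$ dominating sets \emph{spare}. By one search from the terminals, split $D$ into connected sets $P_i\ni t_i$.

Suppose first that some $P_i$ has at least $n_i$ vertices. Choose $V_i$ inside $P_i$, and give every other terminal $t_j$ its own spare set. Grow $V_j$ from $t_j$ through that set until it has $n_j$ vertices or contains the whole set. Every part that is still too small is dominating, so we can complete it with arbitrary unused vertices of $W$.

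Now suppose that $|P_i|<n_i$ for all $i$. Attach each vertex of $W\setminus D$ as a leaf to an adjacent $P_i$. This partitions $W$ into connected sets $V_i$. Repeat the following while some $V_i$ is too small and does not contain a whole spare set reserved for it. If $i$ has no reservation, reserve an unreserved spare set for it, and order that set by a search from a neighbour of $t_i$. Move into $V_i$ the first vertex of this order that is not yet in $V_i$.

The moved vertex was a leaf of another part, and it is adjacent to $V_i$. So all parts stay connected. Each vertex moves at most once. A part with a reservation never exceeds its prescribed size. Consequently a spare set is always available when needed: otherwise one part would be too small and the other $l-1$ would have reservations, giving $|W|<n_1+\dots+n_l$.

At the end, a part that is too large consists of $P_i$ and leaves, and we discard leaves until it has $n_i$ vertices. A part that is too small is dominating, and we complete it with discarded vertices. Every adjacency list in $W$ is scanned a constant number of times.
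\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cds}]
Group each dominating set that contains $l\ge1$ terminals with $l-1$ sets that contain none. There are $k$ sets and $k$ terminals, so the groups can be chosen to partition $V$. The demand of a group is the sum of the sizes prescribed for its terminals. First apply Lemma~\ref{lem:group} to every group whose number of vertices is at least its demand. The unused vertices are non-terminals, and their number equals the total deficit of the remaining groups. Distribute them to cancel these deficits, and apply Lemma~\ref{lem:group} to the remaining groups. Every vertex takes part in at most two applications, so the total time is $O(n+m)$.
\end{proof}

\end{document}
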